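\documentclass[aps,prd,10pt,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Einstein frame, scattering, and exponential instability of the AdS charged black hole with an antisymmetric tensor background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charged AdS black hole of Kalb--Ramond gravity is known to share the thermodynamic topological class of Reissner--Nordstr\"om--AdS (RN-AdS), with its small and large branches counted as stable. We determine how far this analogy goes. We show that the action equals the Einstein--Maxwell action of a second metric plus an explicit quadratic remainder. Static Einstein--Maxwell solutions, spherical or not, and the polar waves of RN-AdS therefore have exact counterparts in the theory. The axial sector is different. We derive its master equations with the two-form dynamical and prove that they have exponentially growing modes. Every nonextremal charged black hole is unstable once the Lorentz-violating parameter $\ell\neq0$ is small enough, for either sign, and the growth rate diverges as $|\ell|^{-1/4}$. For $0<\ell<1$ we obtain an explicit instability criterion, which covers the entire small black hole branch when $\ell\le1/9$. Finally, every neutral black hole is unstable in the window $1/2<\ell<1$ left open by the known no-ghost condition.
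\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

An antisymmetric tensor with a vacuum expectation value is one of the simplest sources of spontaneous Lorentz symmetry breaking \cite{KR,ABK}. When this Kalb--Ramond (KR) field couples to the Ricci tensor, it supports exact neutral \cite{Yang} and charged \cite{Duan} black holes. Their Noether charges are discussed in Refs.~\cite{Liu,Yu,YangGuo}. The charged metric is
\begin{equation}\label{metric}
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega^2,\qquad
f=\frac1\kappa-\frac{2M}{r}+\frac{Q^2}{\kappa^2r^2}-\frac{\Lambda r^2}{3\kappa},\qquad \kappa=1-\ell .
\end{equation}
Throughout, $\ell<1$, $\ell\ne0$, $\Lambda\le0$, and the event horizon $r_h$ is nondegenerate.

Chen \textit{et al.} \cite{Chen}, who write $\bar l$ and $Q$ for our $\ell$ and $Q^2$, studied test-field greybody bounds on this metric and applied the defect method of Ref.~\cite{WLM}. For sample parameters they found winding numbers $+1,-1,+1$, as for RN-AdS, and identified the small and large branches as thermodynamically stable. The classification has since been extended to further couplings and matter \cite{YangGuo,Ahmed}, and rescalings relating the thermodynamics to that of general relativity have been noted \cite{YangGuo,Alsh}. Quasinormal modes were computed in Refs.~\cite{Guo,Gu}.

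The closest work on dynamics is Ref.~\cite{tale}, which perturbs both the metric and the two-form. It finds that the absence of odd-parity ghosts requires $1/2<\ell<1$. A ghost does not by itself make a linear mode grow, nor does it fix a time scale. Growing modes are known in a different model, a test two-form with a Riemann coupling on a fixed Schwarzschild metric \cite{Lyu}.

Here we replace the equality of topological numbers by an identity between actions, valid without any symmetry. The identity shows which properties of RN-AdS carry over exactly. It also reduces the coupled axial problem to a form in which the existence of growing modes can be proved, including on the branches with winding number $+1$.

In Sec.~\ref{Sec2} we derive the identity, and in Sec.~\ref{Sec3} we apply it to static solutions and their topology. Sec.~\ref{Sec4} treats polar and axial scattering. Secs.~\ref{Sec5} and \ref{Sec6} prove the instability of charged and neutral black holes, and Sec.~\ref{Sec7} concludes.

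\section{Einstein Frame}\label{Sec2}

The action of Ref.~\cite{Duan} is
\begin{equation}\label{action}
I=\frac1{16\pi}\int\!\sqrt{-g}\,\Big[R-2\Lambda-\frac\gamma6H^2-\lambda(B^2+b^2)+\xi B^{\rho\mu}B^\nu{}_\mu R_{\rho\nu}-F^2-\frac\xi2(B^{\mu\nu}F_{\mu\nu})^2\Big],
\end{equation}
where $H=\dd B$, $F=\dd A$ and $\ell=\xi b^2/2$. The constant $\gamma>0$ allows for any normalization of $H$. The coefficient of the last term is the one that Ref.~\cite{Duan} found necessary for Eq.~\eqref{metric} to be a solution. As in that solution, there is no $B^2R$ coupling.

The multiplier $\lambda$ imposes $B^2=-b^2$, and we solve this constraint in the action. A two-form with $B^2<0$ can be written in a local orthonormal frame as
\begin{equation}
B=\beta\,e^0\wedge e^1+\chi\,e^2\wedge e^3,\qquad \beta^2=\beta_0^2+\chi^2,\qquad \beta_0^2=b^2/2 .
\end{equation}
This splits the metric as $g=h+q$, with $h$ along the directions $a=0,1$ and $q$ along $A=2,3$. Since $\xi\beta_0^2=\ell$,
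\begin{equation}\label{BB}
\xi B^{\rho\mu}B^\nu{}_\mu=-\ell h^{\rho\nu}-\xi\chi^2(h^{\rho\nu}-q^{\rho\nu}).
\end{equation}
We introduce the second metric
\begin{equation}
\hat g=h+\kappa q .
\end{equation}

Let $[e_I,e_J]=c_{IJ}{}^Ke_K$, and let $\doteq$ denote equality up to a divergence. The standard frame expression for the scalar curvature is
\begin{equation}\label{Rframe}
R\doteq c_{IJ}{}^Jc^{IK}{}_K-\tfrac12c_{IJK}c^{IKJ}-\tfrac14c_{IJK}c^{IJK}.
\end{equation}
Passing to $\hat g$ multiplies $\sqrt{-g}$ by $\kappa$ and $c_{IJK}$ by $\kappa^{(d_K-d_I-d_J)/2}$, where $d_a=0$ and $d_A=1$. Each summand of the first two terms of Eq.~\eqref{Rframe} scales as $\kappa^{-d_I}$, and each summand of the last as $\kappa^{d_K-d_I-d_J}$. Therefore $\sqrt{-\hat g}\hat R\doteq\sqrt{-g}\,\mathcal G(\kappa)$, with
\begin{equation}
\mathcal G(\kappa)=-\kappa^2\mathcal T_h+\kappa\,\mathcal G_1+\mathcal G_0-\frac{\mathcal T_q}{\kappa},\qquad
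\mathcal T_h=\tfrac14c_{abC}c^{abC},\qquad \mathcal T_q=\tfrac14c_{ABc}c^{ABc},
\end{equation}
and with $\mathcal G_0,\mathcal G_1$ independent of $\kappa$. The twists $c_{abC}$ and $c_{ABc}$ vanish exactly when the corresponding plane fields are integrable.

The first variation of the Einstein--Hilbert action in the direction $\delta g=q$ gives $\mathcal G'(1)\doteq-G^{\mu\nu}q_{\mu\nu}=h^{\mu\nu}R_{\mu\nu}$. Hence
\begin{equation}
R-\ell h^{\mu\nu}R_{\mu\nu}\doteq\mathcal G(1)+(\kappa-1)\mathcal G'(1)=\mathcal G(\kappa)+\ell^2\mathcal T_h+\frac{\ell^2}{\kappa}\mathcal T_q .
\end{equation}

For the Maxwell field, put $\mathcal E=F(e_0,e_1)$ and $\mathcal B=F(e_2,e_3)$. The last two terms of Eq.~\eqref{action} equal $2\mathcal E^2-2\mathcal B^2-2F_{aA}F^{aA}-2\xi(\beta\mathcal E-\chi\mathcal B)^2$. Contracting with $\hat g$ instead gives $-\kappa\hat F^2=2\kappa\mathcal E^2-2\mathcal B^2/\kappa-2F_{aA}F^{aA}$. Subtracting and using Eq.~\eqref{BB}, we obtain the following.

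\begin{result}
On the constraint surface, and up to boundary terms,
\begin{equation}\label{identity}
16\pi I=\int\!\sqrt{-\hat g}\,\big(\hat R-2\Lambda/\kappa-\hat F^2\big)+\int\!\sqrt{-g}\;\mathcal R,
\end{equation}
where
\begin{equation}\label{rem}
\mathcal R=\ell^2\mathcal T_h+\frac{\ell^2}\kappa\mathcal T_q-\frac\gamma6H^2+\frac{2\ell}\kappa\mathcal B^2+4\xi\beta\chi\mathcal{EB}
-\xi\chi^2\big[(h^{\mu\nu}-q^{\mu\nu})R_{\mu\nu}+2\mathcal E^2+2\mathcal B^2\big].
\end{equation}
\end{result}

Every term of $\mathcal R$ contains at least two factors from the list
\begin{equation}\label{list}
c_{abC},\qquad c_{ABc},\qquad H,\qquad \chi,\qquad \mathcal B .
\end{equation}
If these all vanish, so does the first variation of $\mathcal R$. The full KR equations, including that of $B$, are then equivalent to the Einstein--Maxwell equations for $(\hat g,A)$.

\section{Static Solutions and Generalized Free Energy}\label{Sec3}

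Let $\hat g=-N^2\dd t^2+\hat g_3$, $A=\Phi\,\dd t$ be any static Einstein--Maxwell solution with cosmological constant $\Lambda/\kappa$. Let $S$ be a time-independent local solution of $|\dd S|_{\hat g_3}=N$, and set
\begin{equation}\label{gen}
h=-N^2\dd t^2+\frac{\dd S^2}{N^2},\qquad g=h+\frac{\hat g-h}{\kappa},\qquad B=\beta_0\,\dd t\wedge\dd S .
\end{equation}
The vectors $\partial_t$ and $\nabla S$ commute, and the planes orthogonal to them are tangent to the level sets of $(t,S)$. Moreover $H=\chi=\mathcal B=0$. Thus Eq.~\eqref{gen} solves the KR equations, with no spatial symmetry assumed. By the same argument, every static electric solution with $B$ of this form arises in this way. An analogous construction is known for the bumblebee vector field \cite{Poulis,Ovch}.

For Eq.~\eqref{metric} we have $S=r$, and $\hat g$ is RN-AdS with charge $Q$, metric function $\hat f=\kappa f$, and
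\begin{equation}\label{dict}
\hat r=\sqrt\kappa\,r,\qquad \hat t=t/\sqrt\kappa,\qquad \hat M=\kappa^{3/2}M,\qquad \hat\Lambda=\Lambda/\kappa .
\end{equation}
The generalized free energy $\mathcal F=M(r_h)-\pi r_h^2/\tau$ of Ref.~\cite{Chen} accordingly satisfies
\begin{equation}
\mathcal F(r_h,\tau)=\kappa^{-3/2}\,\mathcal F_{\rm RN\text{-}AdS}\big(\sqrt\kappa\,r_h,\ \tau/\sqrt\kappa\big).
\end{equation}
The defects of the two systems correspond one to one and have equal winding numbers. The known classification is thus the spherical case of Eq.~\eqref{gen}, and it holds for every $\ell<1$.

\section{Greybody Factors and Master Equations}\label{Sec4}

The background is a critical point of both integrals in Eq.~\eqref{identity}. Their second variations therefore depend only on the first-order perturbation. That of $\mathcal R$ is a quadratic form in the linearizations of the quantities \eqref{list}. By spherical symmetry and parity, the polar and axial sectors decouple. We denote the multipole number by $n$ and put $L=n(n+1)$.

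\subsection{Polar sector}

Take a polar perturbation of RN-AdS with $n\ge2$ in the Regge--Wheeler gauge. It has $\delta\hat g_{aA}=0$ and $\delta F_{AB}=0$, and the trace-free angular Einstein equation gives $h^{ab}\delta\hat g_{ab}=0$ \cite{ZM,KI}. Keep the two plane fields fixed and set $\chi=0$. Then $\delta B=\frac12h^{ab}\delta\hat g_{ab}\,B=0$, and all the quantities \eqref{list} vanish to first order. The perturbation therefore solves the linearized KR equations.

\begin{result}
Every polar gravito-electromagnetic wave of RN-AdS with $n\ge2$ gives a solution of the linearized KR theory. With the same boundary prescription on both sides, the greybody factors of these waves are exactly $T_n^{\rm RN\text{-}AdS}(\sqrt\kappa\,\omega;\hat M,Q,\hat\Lambda)$.
\end{result}

For instance, at $Q=0$ the polar photon has the potential $fL/(\kappa r^2)$, and not the test-field potential $fL/r^2$.

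\subsection{Axial sector}

Let $X$ be a real axial harmonic one-form on the unit sphere, with $\dd X=Y\,{\rm vol}_{S^2}$, $\int|X|^2=1$ and $\int Y^2=L$. From now on $\nabla$, $\Box$ and dot products refer to the $(t,r)$ plane. For a one-form $v$ on this plane, define in frame components $(\star v)_0=v_1$ and $(\star v)_1=v_0$. Then $\curl v:=\dd v(e_0,e_1)=-\nabla\!\cdot\star v$ and $(\star v)^2=-v^2$.

In the gauge $\delta g_{AB}=0$, the general axial perturbation is
\begin{equation}
\delta e^a=v^aX,\qquad \delta e^A=rX^Au,\qquad \chi=\beta_0\varphi Y/r^2,\qquad \delta A=aX ,
\end{equation}
with one-forms $u,v$ and scalars $\varphi,a$ on the plane. Equivalently,
\begin{equation}
\delta B=\beta_0(w\wedge X+\varphi\,\dd X),\qquad \delta\hat g_{aA}=\kappa r^2k_aX_A,\qquad w=\star v,\qquad k=u+\frac{v}{\kappa r^2}.
\end{equation}
We define
\begin{equation}\label{defs}
K=r^4\curl k,\qquad Z=\curl w,\qquad Lj=r^4\curl u=K+\frac{r^4}\kappa\nabla\!\cdot\!\Big(\frac w{r^2}\Big),\qquad
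\epsilon=\frac{\ell^2}{\gamma b^2\kappa}>0,\qquad \nu=1+\epsilon .
\end{equation}
On the background,
\begin{equation}
\mathcal E=\frac Q{\kappa r^2},\qquad (h^{\mu\nu}-q^{\mu\nu})R_{\mu\nu}=\frac{2\ell}{\kappa r^2}-4\mathcal E^2 .
\end{equation}

After integration over the sphere, the first term of Eq.~\eqref{identity} gives the Lagrangian of the usual axial Einstein--Maxwell system \cite{ZM,KI}, with areal radius $\sqrt\kappa\,r$:
\begin{equation}
\mathcal L_{\rm EM}=\frac{\kappa^2K^2}{2r^4}-\frac\kappa2(L-2)r^2k^2+\frac{4QaK}{r^4}-2(\nabla a)^2-\frac{2La^2}{\kappa r^2}.
\end{equation}
The sign of the mixing term follows from the shift $-(\dd a\wedge k)(e_0,e_1)|X|^2$ of the electric field normal to the spheres.

To quadratic order, $\mathcal T_h=-\frac12r^2(\curl u)^2|X|^2$ and $\mathcal T_q=-w^2Y^2/(2r^4)$. To first order, $\mathcal B=aY/r^2$ and $H=\beta_0[\dd w\wedge X-(w-\dd\varphi)\wedge\dd X]$. Equation \eqref{rem} then gives
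\begin{equation}
\mathcal L_{\mathcal R}=-\frac{\ell^2L^2j^2}{2r^4}-\frac{\ell^2Lw^2}{2\kappa r^2}
+\frac{\ell^2}{2\kappa\epsilon}\Big[Z^2-\frac{L(w-\nabla\varphi)^2}{r^2}\Big]+\frac{2\ell La^2}{\kappa r^2}-\frac{\mathcal V}{r^4},
\end{equation}
\begin{equation}\label{calV}
\mathcal V=\frac{2\ell^2L}{\kappa}\Big[\varphi^2-\frac{Q^2\varphi^2}{\ell\kappa r^2}-\frac{2Q\varphi a}{\ell}\Big].
\end{equation}

Introduce
\begin{equation}
\Pi=\kappa^2K+4Qa-\ell^2Lj,\qquad z=\varphi-j,\qquad \sigma=j+z/\nu,\qquad \cA=r^4\,\nabla\!\cdot r^{-2}\nabla .
\end{equation}
Varying $k$ and $w$ in $\mathcal L_{\rm EM}+\mathcal L_{\mathcal R}$ yields
\begin{equation}\label{recon}
\kappa(L-2)r^2k=-\star\nabla\Pi,\qquad w=\nabla\sigma-\frac{r^2}{\nu L}\star\nabla Z .
\end{equation}
The curl of the second equation is $\nabla\!\cdot(r^2\nabla Z)=\nu LZ$, and $Z$ drops out of $\nabla\!\cdot(w/r^2)$. Thus $Z$ decouples, and we set it to zero. The curl of the first equation, the definition of $j$, and the equations of $\varphi$ and $a$ become
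\begin{subequations}\label{master}
\begin{align}
\cA\Pi&=\kappa(L-2)K,\label{m1}\\
\cA\sigma&=\kappa(Lj-K),\label{m2}\\
\cA z&=4\nu\Big[\varphi-\frac{Q^2\varphi}{\ell\kappa r^2}-\frac{Qa}\ell\Big],\label{m3}\\
r^4\Box a&=Lr^2a-QK-\ell LQ\varphi/\kappa .\label{m4}
\end{align}
\end{subequations}
Here $K$, $j$ and $\varphi$ are linear combinations of $(\Pi,\sigma,z,a)$, so the system is closed.

Conversely, given a solution with $n\ge2$, define $k$ and $w$ by Eq.~\eqref{recon}. Equations \eqref{m1} and \eqref{m2} then reproduce the definitions \eqref{defs}, so all the field equations hold. For $n=1$ and time dependence $e^{st}$ with $s\ne0$, Eq.~\eqref{recon} forces $\Pi=0$, and we take $k=K\,\dd r/(sr^4)$. The master fields are gauge invariant, because axial diffeomorphisms leave $\delta B$, $\delta F$ and $K$ unchanged.

Let $x=\int\dd r/f$. For a field $\phi$ with time dependence $e^{st}$,
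\begin{equation}\label{RW}
-\frac f{r^3}\cA\phi=(s^2-\partial_x^2+U)\frac\phi r,\qquad U=\frac{f(2f-rf')}{r^2}=r\,\partial_x^2\Big(\frac1r\Big).
\end{equation}
For compactly supported $\psi=\phi/r$, integration by parts gives
\begin{equation}\label{ground}
\int\big(|\partial_x\psi|^2+U|\psi|^2\big)\dd x=\int\frac{f|\phi'|^2}{r^2}\,\dd r .
\end{equation}
In the variables $(\Pi/r,\sigma/r,z/r,a)$, the system \eqref{master} is a matrix Schr\"odinger equation. Its potential is $f/r^2$ times a polynomial in $1/r$. It is bounded and tends to zero at each infinite end of the $x$ interval.

By a \textit{growing mode} we mean a nonzero solution with ${\rm Re}\,s>0$ for which these variables lie in $H^1_0(\dd x)$. For $\Lambda<0$ this is the usual Dirichlet condition. By Eq.~\eqref{recon}, the frame components of $\delta g$ and $\delta B$ are then $O(r^{-2})$, so the boundary metric is fixed. For $\Lambda=0$ the mode decays exponentially at infinity. Near $r_h$, the Frobenius expansion shows that it is $e^{s(t+x)}$ times an analytic function of $r$. It is therefore smooth on the future horizon.

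\section{Instability of the Charged Black Hole}\label{Sec5}

\subsection{Finite coupling}

Let $0<\ell<1$ and $n\ge2$, and put $P=\Pi+\ell^2Lj$. Define the quadratic forms
\begin{equation}
G_0=\frac{(P-\ell^2Lj)^2}{\kappa(L-2)}+\frac{\ell^2L}\kappa\Big(\frac{z^2}\nu-j^2\Big),\qquad
\mathcal U=\frac{(P-4Qa)^2}{2\kappa^2}-\frac{\ell^2L^2j^2}2+2Lr^2a^2+\mathcal V .
\end{equation}
With $\phi=(P,z,j)$ and $\varphi=j+z$, direct differentiation shows that Eqs.~\eqref{master} are equivalent to
\begin{equation}
(G_0)_{ik}\,\cA\phi_k=\partial\,\mathcal U/\partial\phi_i,\qquad 4r^4\Box a=\partial\,\mathcal U/\partial a .
\end{equation}
Let $\Psi=(P/r,z/r,a,j/r)$, and let $G$ be the constant matrix $G_0$ extended by the entry $G_{aa}=4$. Growing modes with real $s$ are then the nonzero critical points on $H_0^1$ of
\begin{equation}
\mathfrak q_s[\Psi]=\int\Big[G(\partial_x\Psi)+s^2G(\Psi)+U\,G_0(\Psi)+\frac{2f\,\mathcal U}{r^4}\Big]\dd x .
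\end{equation}
For RN-AdS the fields $z$ and $j$ are absent and the form is positive, so no such mode exists. Here $G$ has a negative direction, in line with the ghost of Ref.~\cite{tale}. We deal with it by maximizing over that direction first, as is done for Dirac operators \cite{DES}.

Write $\Psi=(\Xi,\zeta)$ with $\zeta=j/r$. For large $L$,
\begin{equation}\label{neg}
G_{jj}=-\frac{\ell^2L}\kappa\Big(1-\frac{\ell^2L}{L-2}\Big)<0,\qquad
\mathfrak q_s[0,\zeta]\le G_{jj}\!\int\!\big[(\partial_x\zeta)^2+s^2\zeta^2\big]\dd x-\frac{\ell^2L^2}2\int\!\frac{f\zeta^2}{r^2}\dd x .
\end{equation}
The second inequality holds because the coefficient of $\zeta^2$ in the potential is $(f/r^2)[-\ell^2L^2+O(L)]$, uniformly in $r$. Hence, for $s>0$,
\begin{equation}
\tilde{\mathfrak q}_s[\Xi]=\max_\zeta\,\mathfrak q_s[\Xi,\zeta]\ \ge\ \mathfrak q_s[\Xi,0]
\end{equation}
is a bounded quadratic form on $H_0^1$. It is a Schur complement and is norm continuous in $s$.

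The $\Xi$ block of $G$ is positive and the potential is bounded, so $\tilde{\mathfrak q}_s$ is coercive for large $s$. If the potential terms were dropped, it would be coercive for every $s>0$. Those terms are compact on $H_0^1$, so $\tilde{\mathfrak q}_s$ is always a coercive form plus a compact one.

It therefore suffices to show that $\tilde{\mathfrak q}_s$ takes a negative value for some $s>0$. By continuity, its infimum on the unit sphere of $H_0^1$ then vanishes at some larger $s$. By compactness, zero is an eigenvalue there, and the eigenvector together with its maximizer $\zeta$ is a growing mode.

Choose a smooth compactly supported $z$, independent of $L$, and set $a=\ell Qz/(\kappa r^2)$ and $P=4Qa$. By Eqs.~\eqref{calV} and \eqref{ground},
\begin{equation}\label{trial}
\mathfrak q_0[\Xi,0]=\frac{\ell^2L}\kappa\int_{r_h}^\infty\Big[\frac{fz'^2}{\nu r^2}+\frac4{r^4}\Big(1-\frac{r_0^2}{r^2}\Big)z^2\Big]\dd r+O(1),\qquad r_0^2=\frac{(1+\ell)Q^2}{\ell\kappa},
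\end{equation}
as $L\to\infty$. After one integration by parts, the terms mixing $\Xi$ and $\zeta$ are bounded by $CL\|\zeta\|$, where the $L^2$ norm is taken on the support of $z$. By Eq.~\eqref{neg}, $\mathfrak q_0[0,\zeta]\le-C'L^2\|\zeta\|^2$. Maximizing over $\zeta$ thus adds only $O(1)$. Since $G_{jj}<0$, restoring $s$ adds at most $C_Ls^2$. If the integral in Eq.~\eqref{trial} is negative, then $\tilde{\mathfrak q}_s[\Xi]<0$ for each large $L$ and sufficiently small $s$.

Finally, let $z$ approach $1$. A cutoff of length $D$ in $x$ near the horizon, and a cutoff on $D<r<2D$, each contribute $O(1/D)$ to the gradient term. The integral tends to $4/(3r_h^3)-4r_0^2/(5r_h^5)$. This proves the following.

\begin{result}\label{R3}
Let $0<\ell<1$, $\Lambda\le0$ and $\gamma>0$. If
\begin{equation}\label{crit}
r_h^2<\frac{3(1+\ell)\,Q^2}{5\,\ell\,(1-\ell)},
\end{equation}
then every sufficiently high axial multipole has a growing mode with real $s$.
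\end{result}

The small black hole branch ends at the smaller root of $\partial_{r_h}T_H=0$, where $T_H=f'(r_h)/4\pi$. That root is
\begin{equation}
r_h^2=\frac{6Q^2/\kappa}{1+\sqrt{1+12\Lambda Q^2/\kappa}}\le\frac{6Q^2}{\kappa}.
\end{equation}
Hence \textit{the entire small branch is unstable for $0<\ell\le1/9$}, although its heat capacity is positive and its winding number is $+1$. For the sample of Ref.~\cite{Chen}, $\ell=Q^2=0.1$, the criterion reads $r_h^2<11/15$. It includes the small black hole at $r_h\simeq0.454$.

\subsection{Small coupling}

For $\ell<0$ the growing modes will be oscillatory, and we need a criterion for non-self-adjoint operators.

\medskip\noindent\textbf{Lemma.} \textit{Let $\mathcal H_\delta$ be closed operators such that $\mathcal H_\delta-E$ is Fredholm of index zero for $E$ in a closed disc $\mathbb D$ centered at $E_0$. Suppose that, as $\delta\to0$,
(i) there are unit vectors with $(\mathcal H_\delta-E_0)\Psi_\delta\to0$, and
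(ii) no sequence of unit vectors has $(\mathcal H_\delta-E_\delta)\Psi_\delta\to0$ with $E_\delta\in\partial\mathbb D$.
Then $\mathcal H_\delta$ has an eigenvalue in $\mathbb D$ for all small $\delta$.}

\medskip
Indeed, otherwise the resolvents along some sequence $\delta\to0$ would be holomorphic on $\mathbb D$. By (ii) they are uniformly bounded on $\partial\mathbb D$, and hence at $E_0$ by the maximum principle. This contradicts (i).

Fix a nonextremal solution $(\hat M,Q,\hat\Lambda)$ with $Q\ne0$. Let $\ell\to0$ with $\xi/\gamma$ bounded, which includes both fixed $\xi$ and fixed $b$. Then $\epsilon=\xi\ell/(2\gamma\kappa)=O(\ell)$. Put $\delta=|\ell|^{1/2}$, with $\theta=1$ for $\ell>0$ and $\theta=i$ for $\ell<0$. For the dipole, $L=2$ and $\Pi=0$, and Eq.~\eqref{m2} reads
\begin{equation}\label{dip}
\cA\sigma=p\,(\sigma-z/\nu)+4Qa/\kappa,\qquad p=2(1-2\ell)/\kappa ,
\end{equation}
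while $\varphi=\sigma+\epsilon z/\nu$. We use the coordinates \eqref{dict} and drop the hats. This changes coefficients only by factors $1+O(\delta^2)$.

The relevant profile is
\begin{equation}
W=\sqrt8\,|Q|\,f/r^3 .
\end{equation}
In terms of $\varrho=1/r$, its derivative is proportional to $-\Lambda/3+3\varrho^2-8M\varrho^3+5Q^2\varrho^4$. By Descartes' rule this has at most two positive zeros, counted with multiplicity. Rolle's theorem places one in the exterior and one between the two horizons. So $W$ has a unique exterior maximum $W_0$, which is nondegenerate. We place it at $x=0$, so that $W=W_0-c^2x^2+O(x^3)$ with $c>0$.

Choose a smooth nonincreasing function $m(r)\ge\sqrt2|Q|/r$, with equality for $r\le r_1$, which is constant for $r\ge2r_1$. Substitute
\begin{equation}
\sigma=r\Psi_1,\qquad z=\theta\,m\,r\,\Psi_2/\delta,\qquad a=\delta\,\Psi_3
\end{equation}
in Eqs.~\eqref{dip}, \eqref{m3} and \eqref{m4}. Only two terms are large, namely $-2z$ in the first equation and $-4Q^2\sigma/(\ell r^2)$ in the second. We find
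\begin{equation}
s^2\Psi=\partial_x^2\Psi+\frac\theta\delta\mathsf W\Psi+\mathsf C_1\partial_x\Psi+\mathsf C_0\Psi,\qquad
\mathsf W_{12}=\frac{2mf}{r^2},\qquad \mathsf W_{21}=\frac{4Q^2f}{mr^4}.
\end{equation}
The other entries of $\mathsf W$ vanish, and $\mathsf C_0,\mathsf C_1$ are bounded uniformly in $x$ and $\delta$. For $r\le r_1$ both entries equal $W$, and a constant rotation turns $\mathsf W$ into ${\rm diag}(W,-W,0)$. We work in this rotated basis. Since $f/r^2$ is bounded, we can fix $r_1$ so large that $\|\mathsf W\|\le W_0/2$ for $r\ge r_1$.

Put $x=\delta^{1/4}y$ and $s^2=\theta W_0/\delta-E/\delta^{1/2}$. The equation becomes $\mathcal H_\delta\Psi=E\Psi$, where
\begin{equation}
\mathcal H_\delta=-\partial_y^2+\theta\,\delta^{-1/2}(W_0-\mathsf W)-\delta^{1/4}\mathsf C_1\partial_y-\delta^{1/2}\mathsf C_0 .
\end{equation}
On bounded $y$ intervals, its first component tends to the oscillator $-\partial_y^2+\theta c^2y^2$. The $L^2$ eigenvalues of this oscillator are the positive odd multiples of $E_0=\theta^{1/2}c$, also for complex $\theta$ \cite{Davies}. Take a small disc around $E_0$. The Gaussian $e^{-E_0y^2/2}$ in the first component, cut off at $|y|\sim\delta^{-1/8}$, verifies (i).

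Next, take the real part of $\theta^{-1/2}\langle\Psi,(\mathcal H_\delta-E)\Psi\rangle$. We have ${\rm Re}\,\theta^{\pm1/2}\ge1/\sqrt2>1/2$, and $W_0-W$ is bounded below by a positive multiple of $\min(x^2,1)$. For small $\delta$ and $E\in\mathbb D$, this gives
\begin{equation}\label{coer}
\|\partial_y\Psi\|^2+\int\!\min(y^2,\delta^{-1/2})|\Psi_1|^2\dd y+\frac{\|\Psi_2\|^2+\|\Psi_3\|^2}{\delta^{1/2}}
\le C\,{\rm Re}\big[\theta^{-1/2}\langle\Psi,(\mathcal H_\delta-E)\Psi\rangle\big]+C\|\Psi\|^2 .
\end{equation}
Adding to $\mathcal H_\delta-E$ a large multiple of $\theta^{1/2}$ on a large bounded interval thus makes it coercive, and hence invertible. The added term is relatively compact, so $\mathcal H_\delta-E$ is Fredholm of index zero.

By Eq.~\eqref{coer}, a sequence violating (ii), extended by zero beyond the AdS boundary, is precompact in $L^2(\mathbb R)$. Any limit has the form $(\psi,0,0)$ with $\|\psi\|=1$. Then $\psi$ is an oscillator eigenfunction with eigenvalue on $\partial\mathbb D$, which is impossible. The lemma now gives the following.

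\begin{result}\label{R4}
Fix any nonextremal black hole $(\hat M,Q,\hat\Lambda)$ with $Q\ne0$ and $\hat\Lambda\le0$, and keep $\xi/\gamma$ bounded. For all sufficiently small $\ell\ne0$ there is a growing axial dipole mode, with
\begin{equation}\label{rate}
s=\theta^{1/2}\Big(\frac{8Q^2}{|\ell|}\Big)^{1/4}\Big(\max_{r>r_h}\frac f{r^3}\Big)^{1/2}\Big[1+O(|\ell|^{1/4})\Big],
\end{equation}
where $\theta^{1/2}=1$ for $\ell>0$ and $\theta^{1/2}=e^{i\pi/4}$ for $\ell<0$.
\end{result}

This applies on all three thermodynamic branches. The limit $\ell\to0$ is singular because the kinetic terms of $\sigma$ and $z$ are of order $\ell^2$, whereas the charge contributes to Eq.~\eqref{calV} at order $\ell$.

\section{Instability of the Neutral Black Hole}\label{Sec6}

For $Q=0$ the photon decouples. Equations \eqref{dip} and \eqref{m3} state that $\cA$ acts on the dipole pair $(\sigma,z)$ as the constant matrix
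$\left(\begin{smallmatrix}p&-p/\nu\\4\nu&4\epsilon\end{smallmatrix}\right)$. Its eigenvalues satisfy
\begin{equation}\label{mu}
\mu^2-(p+4\epsilon)\mu+4\nu p=0 .
\end{equation}
Along each eigenvector we obtain a Regge--Wheeler equation with shifted angular momentum,
\begin{equation}\label{neutral}
\big(-\partial_x^2+U+\mu f/r^2\big)\psi=-s^2\psi .
\end{equation}

If $1/2<\ell<1$, then $p<0$ and one root $\mu$ is negative. The operator in Eq.~\eqref{neutral} is self-adjoint, with essential spectrum $[0,\infty)$. By Eq.~\eqref{ground}, its quadratic form is $\int(f\phi'^2/r^2+\mu\phi^2/r^4)\,\dd r$. On the cutoffs of $\phi=1$ used above, this tends to $\mu/(3r_h^3)<0$. There is therefore a negative eigenvalue.

\begin{result}\label{R5}
For $1/2<\ell<1$, every neutral black hole with $\Lambda\le0$ has a growing dipole mode.
\end{result}

Now suppose that $(p-4\epsilon)^2<16p$, so that $\mu$ is nonreal with ${\rm Re}\,\mu>0$. This holds for small $\ell$ and $\epsilon$, where $\mu\to1\pm i\sqrt7$. Let $\Lambda<0$. We use the coordinates \eqref{dict} with unit AdS radius and drop the hats, so that $f=1+r^2-2M/r$ and $x=-\int_r^\infty\dd r/f$. The operator becomes
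\begin{equation}
\mathcal H_M=-\partial_x^2+V,\qquad V=\frac f{r^2}\Big[\alpha(\alpha+1)-\frac{6M}r\Big],\qquad \alpha=-\frac12+\sqrt{\frac94+\kappa\mu},\qquad {\rm Re}\,\alpha>1 .
\end{equation}
For nonreal $E$, the operator $\mathcal H_M-E$ is Fredholm of index zero. We apply the lemma as $M\to0$.

Since $f\ge(1+r^2)/2$ for $r\ge2r_h$, we have $x(2r_h)\to-\pi/2$. For each $\eta>0$, $V\to\alpha(\alpha+1)/\cos^2x$ uniformly on $[-\pi/2+\eta,0)$. Also $V\to0$ uniformly on $x\le-\pi/2-\eta$, because $\partial_x\ln f=f'\ge1/(4r_h)$ for $r\le2r_h$.

On $(-\pi/2,0)$, the solution of the limiting equation with $E=\omega^2$ that is regular at $-\pi/2$ is
\begin{equation}
\cos^{\alpha+1}\!x\ {}_2F_1\Big(\frac{\alpha+1+\omega}2,\frac{\alpha+1-\omega}2;\alpha+\frac32;\cos^2x\Big).
\end{equation}
By Gauss's formula it vanishes at $x=0$ exactly when $\pm\omega\in\{\alpha+2,\alpha+4,\dots\}$. Take a small disc around $E_0=(\alpha+2)^2$ that avoids the real axis. Cutting off the eigenfunction $\cos^{\alpha+1}\!x\,\sin x$ at distance $\eta$ from $-\pi/2$ produces an error $O(\eta^{{\rm Re}\,\alpha-1/2})$. Letting $\eta\to0$ slowly verifies (i).

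Consider a sequence violating (ii). The real part of its quadratic form, together with Eq.~\eqref{ground} and ${\rm Re}\,\mu>0$, bounds $\int(f/r^2)|\psi|^2\dd x$. Since $|V|\le Cf/r^2$, it also bounds $\|\partial_x\psi\|$. No norm escapes to $x=-\infty$, because $V\to0$ uniformly there and the free resolvent at nonreal $E$ has an exponentially decaying kernel. A subsequence thus converges in $L^2$ to a unit vector $\psi\in H_0^1$.

By Fatou's lemma $\psi/\cos x$ is square integrable on $(-\pi/2,0)$, so $\psi(-\pi/2)=0$. To the left of this point $\psi$ solves the free equation with nonreal $E$, and therefore vanishes. To the right it is a Dirichlet eigenfunction with eigenvalue on $\partial\mathbb D$, which is impossible. The disc can be taken arbitrarily small, and we conclude as follows.

\begin{result}\label{R6}
If $(p-4\epsilon)^2<16p$ and $\Lambda<0$, all sufficiently small neutral black holes have an oscillatory growing dipole mode. As $M\to0$, its growth rate with respect to $\hat t$ tends to $|{\rm Im}\,\alpha|\,(-\hat\Lambda/3)^{1/2}$.
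\end{result}

This rate does not vanish with the coupling. For $\ell,\epsilon\to0$ we have $|{\rm Im}\,\alpha|\to{\rm Im}\,(13/4+i\sqrt7)^{1/2}\simeq0.69$.

\section{Conclusion}\label{Sec7}

We have written KR gravity as Einstein--Maxwell theory plus a quadratic remainder. The remainder does not contribute to the static solutions \eqref{gen} or to the polar waves inherited from RN-AdS. This accounts for the topological classification of Ref.~\cite{Chen} and extends the correspondence to nonspherical solutions and to exact greybody factors.

In the axial sector the correspondence fails. The black hole has exponentially growing modes that RN-AdS lacks, so a winding number $+1$ does not imply dynamical stability in this theory. Making the Lorentz violation small does not help, since the rate \eqref{rate} then increases without bound. For neutral black holes, the range $1/2<\ell<1$ not excluded by the no-ghost condition of Ref.~\cite{tale} is unstable as well.

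These results concern linear perturbations of the action \eqref{action}, with Dirichlet conditions when $\Lambda<0$. Results \ref{R3}--\ref{R6} give sufficient conditions only, and we do not claim stability outside them. In particular, we have not decided whether the neutral $\Lambda=0$ black hole has a growing mode at small $\ell$, although Eq.~\eqref{neutral} reduces its dipole problem to a single ordinary differential equation. The additional polar modes of the two-form and the nonlinear endpoint of the instability also remain open.

\end{document}
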